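# Nonsingular classical and quantum bicosmology with inverse-volume noncommutativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kan, Aoyama and Shiraishi found that noncommutativity of the momenta at small scale factors produces a potential barrier in bicosmology. Their analysis requires equal cosmological constants, flat space and no matter. Their tunneling wave function is numerical and belongs to one selected mode, and each scale factor can still vanish. We remove these restrictions by taking the noncommutativity proportional to the sum of the inverse volumes of the two regions. For unequal positive cosmological constants, flat or open space, and ordinary fluids with $-1<w<1$, every classical solution exists for all proper time. The product of the scale factors obeys a lower bound that is uniform in time. For any curvatures and cosmological constants, and the same fluids, every locally bounded solution of the Wheeler–DeWitt equation vanishes at the singularity, with an optimal power that we determine. In the symmetric model we obtain exact solutions, a sharp condition for all propagating modes to tunnel, and the tunneling rate in closed form.

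## I. Introduction

In the bicosmology of Falomir, Gamboa, Méndez, Gondolo and Maldonado [1–4], two regions with scale factors $a$ and $b$ interact only through a nonzero Poisson bracket of their momenta. This bracket acts as a magnetic field in the minisuperspace.

Kan, Aoyama and Shiraishi [5] confined the field to a disk of radius $r_c$ around $a=b=0$. For two identical empty flat regions they found a potential barrier. They displayed numerically a tunneling wave function in the mode of zero angular momentum, and interpreted it as the creation of a flat universe of finite size. They left open why this mode should be chosen, what fixes $r_c$, and how curvature and matter affect the picture. Their barrier also does not prevent one scale factor from vanishing while the other is finite.

Nonconstant noncommutativity has been used against singularities elsewhere. Bastos *et al.* [6] obtained a vanishing probability at the Kantowski–Sachs singularity in a separable model, and Koushiappas [7] obtained a bounce for a single scale factor. Confinement by a magnetic field that diverges at a boundary is known in quantum [8, 9] and classical [10, 11] mechanics. The classical theorems treat bounded smooth domains without a potential, and in the absence of symmetry their bounds deteriorate with time. We borrow from them the idea of controlling the momentum tangent to the boundary. Our domain is unbounded and has a corner, our potential may be singular, and our main bound holds for all time.

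Here we let the noncommutativity grow when *either* region is small. Our two main results need no symmetry, separability or choice of mode. Theorem 1 excludes classical singularities and gives a minimum size. Theorem 2 shows that DeWitt's condition [12], the vanishing of the wave function at the singularity, follows from the Wheeler–DeWitt (WDW) equation itself.

Sec. II sets up the model, and Sec. III solves its symmetric case. The general classical and quantum systems are treated in Secs. IV and V. The last section discusses the scope of the results.

## II. Commutative bicosmology with curvature and matter

In $D\ge3$ dimensions we use the variables of Ref. [5],
$$X=\tfrac{2}{D-1}a^{\frac{D-1}{2}},\qquad Y=\tfrac{2}{D-1}b^{\frac{D-1}{2}} .$$
Thus $X^2$ and $Y^2$ measure the two volumes. The minisuperspace is the quadrant $X,Y>0$. With unit lapse, the Hamiltonian constraint is
$$H=-\tfrac12(\Pi_X^2+\Pi_Y^2)+\tfrac12U=0,\qquad U=\sum_jU_j .\tag{2.1}$$

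A separately conserved fluid with pressure $w_j\rho_j$ has $\rho_j\propto X^{-2(1+w_j)}$ in the first region. Its contribution is therefore
$$U_j=c_jX^{-2w_j}\quad\text{or}\quad U_j=c_jY^{-2w_j},\tag{2.2}$$
according to the region it occupies. We allow finitely many components with $-1\le w_j<1$. The cosmological constants are the terms $\gamma_a^2X^2$ and $\gamma_b^2Y^2$, with $w=-1$. Spatial curvature has $w=-\frac{D-3}{D-1}$, with $c_j>0$ for open space. We call $U=\gamma^2(X^2+Y^2)$, with $\gamma>0$, the *symmetric model*. It is the model of Ref. [5].

Write $Z=X+iY=re^{i\phi}$ and apply the Levi-Civita map [13],
$$\zeta=\tfrac12Z^2=u+iv,\qquad u=\tfrac12(X^2-Y^2),\qquad v=XY .\tag{2.3}$$
The quadrant becomes the half-plane $v>0$, and the set $ab=0$ becomes the line $v=0$. We also define
$$s=\frac{v}{r^2}=\sin\phi\cos\phi,\qquad h(v)=\sum_j|c_j|\,v^{-1-w_j},\qquad \delta=\min_{w_j\ne-1}(1-|w_j|),\tag{2.4}$$
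with $\delta=1$ if only cosmological constants are present. The function $h$ is nonincreasing, while $v^2h(v)$ increases from zero.

Since $s\le\cos\phi\le1$ and $s\le\sin\phi\le1$, we have
$$\frac{|U_j|}{r^2}\le|c_j|\,v^{-1-w_j}s^{1-|w_j|},\qquad \frac{|U|}{r^2}\le h(v).\tag{2.5}$$
For example, $X^{-2w}/r^2=v^{-1-w}s^{1+w}(\cos\phi)^{-2w}$, which gives the first inequality for either sign of $w$.

In the commutative symmetric model, the orbits are straight lines in the $\zeta$ plane, as Eq. (3.3) below shows. All of them meet $v=0$, except the lines $XY=\text{const}$.

## III. Classical noncommutative bicosmology: exact solutions

We take
$$\{X,\Pi_X\}=\{Y,\Pi_Y\}=1,\qquad\{\Pi_X,\Pi_Y\}=B(X,Y),$$
with the other brackets zero. The equations of motion and the constraint are
$$\ddot Z=\tfrac12(\partial_XU+i\partial_YU)+iB\dot Z,\qquad|\dot Z|^2=U.\tag{3.1}$$

Suppose that $B$ is smooth up to a point $(0,Y_0)$ with $Y_0>0$, as in Ref. [5]. In the symmetric model, Eq. (3.1) then has solutions through that point with $\dot X\neq0$. They have $a\propto|t|^{2/(D-1)}$, a curvature singularity. No such $B$, however strong, can make all solutions regular.

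Consider instead
$$B=r^2f(v),\qquad f\ge0,\qquad A(v)=\int_v^\infty f(v')\,dv'<\infty\quad(v>0),$$
and define $P=A(v)-\dot u/r^2$. We have $\dot u/r^2=\mathrm{Re}(\dot Z/\bar Z)$, and Eq. (3.1) gives
$$\frac{d}{dt}\frac{\dot Z}{\bar Z}=\frac{Z\ddot Z}{r^2}-\frac{UZ^2}{r^4}.$$
The real part of this identity is
$$\dot P=\frac{U\cos2\phi-\frac12(X\partial_XU-Y\partial_YU)}{r^2}=\sum_j(\cos2\phi\pm w_j)\frac{U_j}{r^2}.\tag{3.2}$$
The upper sign applies to the first region and the lower sign to the second.

In the symmetric model $\dot P=0$. With $d\tau=r^2dt$, the motion reduces to
$$\frac{du}{d\tau}=A(v)-P,\qquad\Big(\frac{dv}{d\tau}\Big)^2=\gamma^2-\big(A(v)-P\big)^2 .\tag{3.3}$$

A solution with unbounded $v$ has $|P|\le\gamma$, so $A(v)\le2\gamma$ along it. Hence, if
$$A(0)>2\gamma,\tag{3.4}$$
every such solution stays in $v\ge v_c>0$, where $v_c$ is the smallest root of $A(v_c)=2\gamma$. The constant $2\gamma$ is sharp. If $A(0)<2\gamma$, each $P$ with $A(0)-\gamma<P<\gamma$ gives an orbit joining $v=0$ to $v=\infty$.

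Our main choice is $f=k/v^2$, that is,
$$B=k\Big(\frac1{X^2}+\frac1{Y^2}\Big),\qquad A(v)=\frac kv .\tag{3.5}$$
We take $k>0$, since time reversal changes its sign. Then $B\,dX\wedge dY=k\,du\wedge dv/v^2$. Up to the factor $k$, this is the only two-form invariant under both translations of $u$ and common rescalings of $X$ and $Y$. It contains no preferred size.

For $|P|<\gamma$, put $q=\sqrt{\gamma^2-P^2}$ and $d\sigma=d\tau/v$. Equation (3.3) is solved by
$$v=\frac{k}{q^2}(\gamma\cosh q\sigma-P),\qquad u=u_0+\frac{k\gamma}{q^2}\Big(\gamma\sigma-\frac Pq\sinh q\sigma\Big),\qquad t=\int\frac{v\,d\sigma}{2|\zeta|}.\tag{3.6}$$
As $\sigma\to\pm\infty$, we find $\cos2\phi\to\mp P/\gamma$, and both $X$ and $Y$ grow like $e^{\gamma|t|}$. Both regions therefore bounce, are asymptotically de Sitter, and are geodesically complete. The minimum of $XY$ is
$$\frac{k}{\gamma+P}>v_c=\frac k{2\gamma}.\tag{3.7}$$
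The critical size is now fixed by $k$ and the cosmological constant.

For $P>\gamma$, $v$ oscillates between $k/(P+\gamma)$ and $k/(P-\gamma)$ while $u$ drifts. On these *edge orbits* one region grows and the other shrinks.

## IV. Noncommutativity for small volumes: Classical system

We return to the general potential (2.2), for which $P$ is not conserved. From now on we require (3.5) only in a layer $XY\le v_1$, with any $v_1>0$. Elsewhere in the open quadrant $B$ is an arbitrary smooth function. It may, for example, vanish for $XY\ge2v_1$.

Fix $v_*\in(0,v_1]$ with $v_*^2h(v_*)\le k^2/4$, and let $\gamma_-=\min(\gamma_a,\gamma_b)$.

**Theorem 1.** *Let $\gamma_a,\gamma_b>0$ and all $c_j\ge0$. Every solution of (3.1) exists for all real $t$, with $a,b>0$. If $XY\ge v_0>0$ at one instant, then at all times*
$$XY\ge v_{\min}=\frac{\bar v}{6}\,e^{-15/\delta}z_*^{-6/\delta},\tag{4.1}$$
*where*
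$$\bar v=\min(v_0,v_*),\qquad z_*=\Big[\frac{12\,h(\bar v/6)}{\delta^2\gamma_-^2}\Big]^{1/\delta}\ge1 .$$

The bound does not depend on the initial velocities or on the ratio $a/b$. In particular, all solutions that ever reach $XY\ge v_*$ share one minimum size. The constants in (4.1) are not optimized.

*Proof.* We construct a monotonic clock and show that $\ln P$ can increase only by a bounded amount over the whole range of this clock.

**(a) The clock.** In the layer, Eq. (3.1) gives
$$\frac{d}{dt}(r\dot r)=U+\tfrac12(X\partial_XU+Y\partial_YU)+B(Y\dot X-X\dot Y).$$
For the field (3.5), the last term equals $k\frac d{dt}(X/Y-Y/X)$. Therefore
$$z\equiv\frac1{3k}\Big(r\dot r-\frac{k\cos2\phi}{s}\Big)\quad\text{satisfies}\quad\dot z=\frac1{3k}\sum_j(1-w_j)U_j\ge\frac{\delta U}{3k}>0 .\tag{4.2}$$

**(b) Consequences of the constraint.** For $v\le v_*$, Eq. (2.5) gives $\sqrt U\le kr/(2v)$. Both $|\dot u|$ and $|r\dot r|$ are at most $r\sqrt U$. With $P=k/v-\dot u/r^2$, it follows that
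$$\frac k{2v}\le P\le\frac{3k}{2v},\qquad|r\dot r|\le\frac k{2s}.\tag{4.3}$$
Thus $|z|\le1/(2s)$. Since also $s\le\frac12$,
$$s\le m(z)\equiv\tfrac12\min(1,|z|^{-1}).\tag{4.4}$$
If $z>0$, Eqs. (4.2) and (4.3) force $\cos2\phi<\frac12$, so $\sin^2\phi>\frac14$. Hence
$$\cos^2\phi\le4s^2\qquad(z>0).\tag{4.5}$$

**(c) Two differential inequalities.** By (4.2) and (4.3), any bound $\dot P\le E$ with $E\ge0$ implies
$$\frac{d\ln P}{dz}\le\frac{6vE}{\delta U}.$$

First, $|w_j|\le1$ and $U_j\ge0$ in (3.2) allow $E=2U\cos^2\phi/r^2$. Using (4.4) and (4.5), we obtain
$$\frac{d\ln P}{dz}\le\frac{12}\delta\,s\cos^2\phi\le\begin{cases}12\,m(z)/\delta,&z\le0,\\[2pt]48\,m(z)^3/\delta,&z>0.\end{cases}\tag{4.6}$$
The integral of the right-hand side over $[-z_*,\infty)$ is $(15+6\ln z_*)/\delta$.

Second, the cosmological constants contribute exactly $2(\gamma_b^2-\gamma_a^2)s^2$ to (3.2). Bounding the other terms by (2.5) allows $E=2s^\delta h(v)$. Since $U\ge\gamma_-^2r^2$,
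$$\frac{d\ln P}{dz}\le\frac{12\,h(v)}{\delta\gamma_-^2}\,m(z)^{1+\delta}.\tag{4.7}$$

**(d) One excursion into the layer.** Let $v(0)\ge v_0$, and suppose that $v(t_2)<\bar v$ for some $t_2>0$. Let $t_1$ be the last earlier time at which $v=\bar v$. On $[t_1,t_2]$ the estimates above apply, and $P(t_1)\le3k/(2\bar v)$.

Consider first the initial part of this interval on which $z\le-z_*$, which may be empty. As long as $P\le3k/\bar v$, Eq. (4.3) gives $v\ge\bar v/6$. By (4.7), $\ln P$ then increases by at most
$$\frac{12\,h(\bar v/6)}{\delta\gamma_-^2}\int_{z_*}^\infty\frac{dz}{(2z)^{1+\delta}}\le\frac{6\,h(\bar v/6)}{\delta^2\gamma_-^2z_*^{\delta}}=\frac12<\ln2 .$$
By continuity, $P$ stays below $3k/\bar v$ throughout this part.

On the rest of the interval $z\ge-z_*$, and we integrate (4.6). This gives
$$P(t_2)\le\frac{3k}{\bar v}\,e^{15/\delta}z_*^{6/\delta}.$$
The inequality $v\ge k/(2P)$ now yields (4.1) for positive times.

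The transformation $t\to-t$, $X\leftrightarrow Y$ preserves the form of (3.1), the hypotheses and the constants. So (4.1) also holds for negative times.

**(e) Continuation.** From (2.5) and (4.1), $|\dot r|\le\sqrt{h(v_{\min})}\,r$. Hence $r$ is bounded on finite time intervals, and $X,Y\ge v_{\min}/r$. The solution remains in a compact subset of the open quadrant, and the constraint bounds its velocity. It therefore extends to all $t$. ∎

Closed space and nonpositive cosmological constants can also be treated, if all $w_j\le0$. For arbitrary signs of the $c_j$, Eq. (4.3) still holds. Equation (3.2) then gives, for $v\le v_*$,
$$|\dot P|\le2h(v)\le C/v\le C'P .$$
Hence $v(t)\ge(\bar v/3)e^{-C'|t|}$, and step (e) again shows that no singularity occurs at finite proper time.

The restriction $w_j<1$ cannot be dropped. Take the field (3.5) with $U=c\,(X^{-2}+Y^{-2})$ and $c>k^2$. Then $P$ is conserved, and $P=0$ gives $(dv/d\tau)^2=(c-k^2)/v^2$. Such an orbit, aimed at a boundary point with $u\neq0$, arrives there in finite proper time.

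## V. Noncommutativity for small volumes: Quantum system

We set $\hbar=1$. The operators
$$\Pi_X=-i\partial_X-A(v)X,\qquad\Pi_Y=-i\partial_Y+A(v)Y$$
satisfy $[\Pi_X,\Pi_Y]=ir^2f(v)$. With the ordering of Ref. [5], the WDW equation is $(\Pi_X^2+\Pi_Y^2-U)\Psi=0$. The map (2.3) is conformal, so this becomes
$$\Big[\big(-i\partial_u-A(v)\big)^2-\partial_v^2-\frac U{r^2}\Big]\Psi=0 .\tag{5.1}$$
The relevant exponent will be
$$\nu=\tfrac12+\sqrt{\tfrac14+k^2}>1,\qquad\nu(\nu-1)=k^2 .\tag{5.2}$$

### A. The symmetric model

For $\Psi=e^{iPu}\psi(v)$, Eq. (5.1) reduces to
$$\psi''+\big[\gamma^2-(A(v)-P)^2\big]\psi=0 .\tag{5.3}$$
The modes that propagate at large $v$ have $|P|<\gamma$. Under the condition (3.4), *every one of them* has a barrier covering $0<v<v_c$. If $A(0)<2\gamma$, some have no barrier. Thus (3.4) replaces the selection of a mode in Ref. [5].

A barrier of finite height is obtained from $A=k/(v+\epsilon)$ with $0<\epsilon<k/2\gamma$. Equation (5.3) is then the radial Coulomb equation, as is known for inverse-square magnetic fields [14]. Its solutions are the Coulomb functions [15]
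$$F_{\nu-1}\big(\eta,q(v+\epsilon)\big),\qquad G_{\nu-1}\big(\eta,q(v+\epsilon)\big),\qquad\eta=-\frac{kP}q .$$

Because $\Pi=-\text{velocity}$, the purely expanding wave of the tunneling proposal [16] is $\psi=G-iF$. Its flux has magnitude $q$. The flux of created universes per unit $|\Psi|^2$ at $ab=0$ is therefore exactly
$$J(P)=\frac{q}{F_{\nu-1}(\eta,q\epsilon)^2+G_{\nu-1}(\eta,q\epsilon)^2}.\tag{5.4}$$
This is the penetrability familiar from $\alpha$ decay. The small-argument form of $G$ [15] gives, at fixed $P$ as $\epsilon\to0$,
$$J(P)\simeq q\,(2q\epsilon)^{2\nu-2}\,\frac{e^{-\pi\eta}\,|\Gamma(\nu+i\eta)|^2}{\Gamma(2\nu-1)^2}.\tag{5.5}$$

At $\epsilon=0$, the solutions behave as $v^\nu$ or $v^{1-\nu}$ near the singularity, and the latter is unbounded. The bounded modes are $F_{\nu-1}(\eta,qv)$ for $|P|<\gamma$, together with the Coulomb bound states
$$\psi_n=v^\nu e^{-\kappa_nv}L_n^{(2\nu-1)}(2\kappa_nv),\qquad\kappa_n=\frac{kP_n}{\nu+n},\qquad P_n=\frac{\gamma(\nu+n)}{\sqrt{(\nu+n)^2-k^2}},\tag{5.6}$$
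for $n=0,1,\dots$. These are the quantized edge orbits.

Classical edge orbits exist for arbitrarily large $P$, and so for arbitrarily small $XY$. In contrast, $P_n\le P_0=\gamma\sqrt\nu$. The region $XY<k/[\gamma(1+\sqrt\nu)]$ therefore lies under the barrier for all bounded modes.

### B. The general model

For general $U$, variables no longer separate. In the layer $v\le v_1$, we multiply (5.1) by $v^2$ to obtain
$$\mathcal L\Psi=W\Psi,\qquad\mathcal L=(-iv\partial_u-k)^2-v^2\partial_v^2,\qquad W=\frac{v^2U}{r^2}.\tag{5.7}$$
Here $\mathcal L$ is the Laplacian with constant magnetic field $k$ on the hyperbolic plane, whose measure is $du\,dv/v^2$. By (2.5),
$$|W|\le Cv^\delta\qquad(v\le v_1),\tag{5.8}$$
uniformly in $u$. Cosmological constants, curvature and matter are thus all decaying perturbations of $\mathcal L$.

Let $\mathcal D_R=\{|u-u_0|<R,\ 0<v<R\}$ with $R\le v_1$. The choice $u_0=0$ covers the corner $a=b=0$.

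**Theorem 2.** *Let the $c_j$ have arbitrary signs, and let $\alpha>1-\nu$. If $\Psi$ solves (5.7) in $\mathcal D_R$ with $|\Psi|\le Mv^\alpha$, then*
$$|\Psi|+v|\nabla_{u,v}\Psi|\le CM\,(XY)^\nu\quad\text{in }\mathcal D_{R/2},\tag{5.9}$$
*where $C$ is independent of $\Psi$ and $u_0$. For every $U$, the exponent $\nu$ is optimal among such solutions.*

The case $\alpha=0$ says that boundedness alone implies DeWitt's condition. This fails for $k=0$, where smooth solutions need not vanish on the axes. The proof is a boundary regularity argument of the kind used on asymptotically hyperbolic spaces [17].

*Proof.* **(a) The Green function.** Let $d$ be the hyperbolic distance between $\zeta$ and $\zeta'$, and put
$$\varrho=\cosh^2\frac d2=\frac{(u-u')^2+(v+v')^2}{4vv'} .$$
The operator $\mathcal L$ has a fundamental solution $\mathcal G(\zeta,\zeta')$ equal to a phase factor times [18–20]
$$\frac{\Gamma(\nu+k)\Gamma(\nu-k)}{4\pi\Gamma(2\nu)}\,\varrho^{-\nu}\,{}_2F_1(\nu+k,\nu-k;2\nu;1/\varrho).\tag{5.10}$$

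The hypergeometric factor is bounded, apart from a logarithm at $d=0$. That logarithm matters only when $v'$ is comparable to $v$ and $|u-u'|\le Cv$, where its integral over $u'$ is $O(v)$. Hence
$$\int|\mathcal G|\,du'\le C(vv')^\nu(v+v')^{1-2\nu}.$$

Let $S$ be supported in $v\le R$, with $|S|\le v^\beta$ and $\beta>1-\nu$. For $v<R$,
$$|\mathcal GS|\le Cv^{1-\nu}\int_0^v v'^{\,\nu+\beta-2}dv'+Cv^\nu\int_v^Rv'^{\,\beta-\nu-1}dv' .\tag{5.11}$$
For $\beta\ne\nu$ this is at most $Cv^{\min(\beta,\nu)}$. For $v\ge R$, $\mathcal GS$ is bounded.

**(b) Uniqueness.** Suppose that $\mathcal L\Phi=0$ in the whole half-plane, and that $|\Phi|\le C(1+v^{-\alpha'})$ with $0\le\alpha'<\nu-1$. We claim that $\Phi=0$.

Use geodesic polar coordinates and the rotationally symmetric gauge about any point $\zeta'$. The angular average $\bar\Phi(d)$ satisfies
$$\bar\Phi''+\coth d\;\bar\Phi'=k^2\tanh^2(d/2)\,\bar\Phi .$$
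At large $d$, the solutions of this equation behave as $e^{(\nu-1)d}$ or $e^{-\nu d}$. The regular solution with value $1$ at $d=0$ is increasing, so it grows as $e^{(\nu-1)d}$.

On the circle of radius $d$ we have $v\ge v'e^{-d}$, so $\bar\Phi=O(e^{\alpha'd})$. This forces $\bar\Phi\equiv0$, and hence $\Phi(\zeta')=0$.

**(c) Improving the exponent.** We may assume $\alpha\le\nu$. The maps $\zeta\to(\zeta-u')/v'$ leave $\mathcal L$ unchanged, and $W$ is bounded. The interior elliptic estimate, applied on disks of radius proportional to $v'$, therefore gives $v|\nabla\Psi|\le CMv^\alpha$ in a slightly smaller box.

Let $\chi(u,v)$ be a cutoff, smooth up to $v=0$, supported in that box and equal to $1$ in a still smaller one. Then
$$S\equiv\mathcal L(\chi\Psi)=\chi W\Psi-v^2(\Delta\chi)\Psi-2v^2\nabla\chi\cdot\nabla\Psi+2ikv(\partial_u\chi)\Psi .$$
By (5.8) and $\delta\le1$, we have $|S|\le CMv^{\alpha+\delta}$.

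Step (b) applies to $\chi\Psi-\mathcal GS$ and shows that it vanishes. Equation (5.11) then gives
$$|\Psi|\le CMv^{\min(\alpha+\delta,\,\nu)}$$
in the smaller box. If $\alpha+\delta=\nu$, we decrease $\delta$ slightly in this step.

Finitely many repetitions on nested boxes reach the exponent $\nu$, and one more gradient estimate gives (5.9). No constant depends on $u_0$.

**(d) Optimality.** By (5.2), $\mathcal Lv^\nu=0$. In the strip $0<v<R$, consider the equation
$$\Psi=v^\nu+\mathcal G(\mathbf 1_{v<R}W\Psi).$$
Equation (5.11) with $\beta=\nu+\delta$ shows that the integral operator has norm $O(R^\delta)$ with respect to $\sup|\Psi|/v^\nu$. For small $R$, iteration gives a solution of (5.7) with $|\Psi/v^\nu-1|\le\frac12$. So $\nu$ cannot be increased. ∎

By (5.9), the current $\mathrm{Im}(\bar\Psi\,\partial_v\Psi)$ toward the singularity is $O(v^{2\nu-1})$ and vanishes at $v=0$. The theorem is local, so it holds whatever condition is imposed on large universes.

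## VI. Conclusion and discussion

We have shown that noncommutativity proportional to the inverse volumes removes the finite-time singularities of both regions in bicosmology. The classical result covers all solutions, with unequal cosmological constants, dust and radiation. The quantum result covers all locally bounded wave functions and allows any spatial curvature.

These results also address the questions raised in Ref. [5], for this form of the bracket:

- The barrier is present in every propagating mode, so no averaging is needed.
- The critical size $k/2\gamma$ follows from a bracket that contains no size of its own.
- The barrier survives curvature and matter.
- No boundary condition at $X=0$ or $Y=0$ is needed beyond boundedness.

Some limitations remain. The bracket (3.5) is postulated, as are those of Refs. [1–5], and $X$ and $Y$ commute. The uniform bound concerns the product $ab$. On an edge orbit one scale factor tends to zero as $|t|\to\infty$, so we claim geodesic completeness only for solutions such as (3.6), in which both are bounded below. For closed space or a nonpositive cosmological constant, our classical result excludes finite-time singularities only when all $w_j\le0$. Extending Theorem 1 to these cases, and to $\{X,Y\}\ne0$, is left open.

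## References

[1] H. Falomir, J. Gamboa, F. Méndez and P. Gondolo, Phys. Rev. D **96**, 083534 (2017), arXiv:1707.04670.

[2] H. Falomir, J. Gamboa, P. Gondolo and F. Méndez, Phys. Lett. B **785**, 399 (2018).

[3] H. Falomir, J. Gamboa and F. Méndez, "Classical noncommutative bicosmology model," arXiv:1807.08359.

[4] C. Maldonado and F. Méndez, "Bi-metric universe with matter," arXiv:2103.11235.

[5] N. Kan, T. Aoyama and K. Shiraishi, "Classical and quantum bicosmology with noncommutativity," arXiv:2206.10796.

[6] C. Bastos, O. Bertolami, N. C. Dias and J. N. Prata, "The singularity problem and phase-space noncanonical noncommutativity," arXiv:0912.4027.

[7] S. M. Koushiappas, "A cosmological uncertainty relation and late-universe acceleration," arXiv:2604.27771.

[8] Y. Colin de Verdière and F. Truc, "Confining quantum particles with a purely magnetic field," arXiv:0903.0803.

[9] G. Nenciu and I. Nenciu, "On essential self-adjointness for magnetic Schrödinger and Pauli operators on the unit disc in $\mathbb R^2$," arXiv:1003.3099.

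[10] G. Martins, "The Hamiltonian dynamics of planar magnetic confinement," arXiv:1512.05308.

[11] T. Nguyen Duc, N. Raymond and S. Vũ Ngọc, "Boundary effects on the magnetic Hamiltonian dynamics in two dimensions," arXiv:1806.05395.

[12] B. S. DeWitt, Phys. Rev. **160**, 1113 (1967).

[13] T. Levi-Civita, Acta Math. **42**, 99 (1920).

[14] Ş. Kuru, J. Negro and L. M. Nieto, J. Phys.: Condens. Matter **21**, 455305 (2009).

[15] *NIST Digital Library of Mathematical Functions*, Chap. 33.

[16] A. Vilenkin, Phys. Rev. D **33**, 3560 (1986).

[17] R. Mazzeo and R. B. Melrose, J. Funct. Anal. **75**, 260 (1987).

[18] J. D. Fay, J. Reine Angew. Math. **293/294**, 143 (1977).

[19] A. Comtet, Ann. Phys. (N.Y.) **173**, 185 (1987).

[20] M. V. Ould Moustapha, arXiv:1909.13487.
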